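\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktoc=all]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{qn}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathbf n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Continuous flattening of polyhedra in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every compact polyhedron of dimension at most $n$ in $\R^{n+1}$ can be continuously flattened into a hyperplane, without crossing itself and without changing the length of any path, provided that infinitely many creases are allowed. The polyhedron need not be a manifold. The proof combines
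\begin{enumerate}
\item a construction that folds one stratum at a time and survives the degeneration of the ambient metric,
\item a construction that inserts rigid panels into a one-parameter family of embeddings.
\end{enumerate}
No crease has to move. Off a fixed closed set of Hausdorff dimension at most $n-1$, the polyhedron consists of rectangular panels that stay rigid throughout. In particular, the bellows theorem fails for countably many panels, already in $\R^3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec-intro}

Demaine, Demaine and Lubiw \cite{ddl} asked in 2001 whether a polyhedron made of paper can always be crushed flat; see \cite[Ch.~18, Open Problems 18.1 and 18.2]{do}. The paper may be creased, but it may not stretch, tear or pass through itself. For orientable polyhedral surfaces, Bern and Hayes \cite{bh} showed that a flat folded state exists. Abel, Demaine, Demaine, Ku, Lynch, Itoh and Nara \cite{abel21} constructed a continuous flattening motion for every compact polyhedral $2$-manifold in $\R^3$, using infinitely many creases. In higher dimensions, a flattening motion is known for boundaries of convex polytopes \cite{abel14}. We study the problem with no restriction on dimension, convexity or local topology.

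\begin{qn}\label{qn-flat}
Can every compact polyhedron of dimension at most $n$ in $\R^{n+1}$ be moved continuously into a hyperplane, preserving its intrinsic metric and avoiding crossings?
\end{qn}

A closed polyhedral hypersurface of dimension at least two cannot be flattened along finitely many fixed creases, since by the bellows theorem \cite{sabitov,csw,gaifullin} the enclosed volume would be constant. The motions in \cite{abel14,abel21} therefore have creases that slide through the material. This leads to a second question.

\begin{qn}\cite[Section 1]{abel21}\label{qn-rigid}
How much of the polyhedron has to carry moving creases, and how much of it can consist of rigid panels?
\end{qn}

For surfaces in $\R^3$, it is shown in \cite{abel21} that an arbitrarily small positive area of moving creases suffices.

Two difficulties stand in the way of Question \ref{qn-flat}. First, a polyhedron is a stratified space. Corrugating a lower stratum shears all the faces attached to it, and these have to stay short and disjoint. Second, the final state has codimension zero, so that the normal direction used in the Nash--Kuiper construction \cite{nash,kuiper} disappears at the end of the motion. Length-preserving maps in codimension zero were constructed by Gromov \cite[2.4.11]{gromov} for manifolds (see also \cite{kss}), and by Zalgaller, Krat and Akopyan \cite{zalgaller,krat,akopyan} for polyhedra. Those theorems do not prevent layers from crossing. Length-preserving \emph{embeddings} of arbitrary $n$-dimensional polyhedra were obtained by Minemyer \cite{minemyer}, in $\R^{2n+1}$.

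\medskip
\noindent{\bf Terminology:}
Let $P\subset\R^{n+1}$ be a compact polyhedron of dimension at most $n$, where $n\ge1$, and let $\iota$ be its inclusion. A continuous map from $P$ is a \emph{path isometry} if it preserves the length of every path. We call the last coordinate direction \emph{vertical}, and put
$$\Lambda_t(x_1,\dots,x_{n+1})=(x_1,\dots,x_n,(1-t)x_{n+1}),\qquad t\in[0,1].$$

\begin{defn}\label{def-flat}
A \emph{continuous flattening} of $P$ is a continuous family of path isometries $F_t:P\to\R^{n+1}$, $t\in[0,1]$, such that $F_0=\iota$ and, in suitable orthonormal coordinates, $F_t=\Lambda_tG_t$ for a continuous family of embeddings $G_t$, $t\in[0,1]$.
\end{defn}

Thus $F_t$ is an embedding for $t<1$, and $F_1(P)$ lies in a hyperplane. The last coordinate of $G_1$ is a continuous height function separating any two points with the same image under $F_1$. It gives a non-crossing order on the layers of the flat state.

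\begin{defn}\label{def-panel}
A family $F_t$ \emph{has fixed creases} if there is a closed set $S\subset P$, independent of $t$, such that
\begin{enumerate}
\item $S$ has Hausdorff dimension at most $n-1$,
\item the components of $P\setminus S$, called \emph{panels}, are open $n$-dimensional rectangular boxes,
\item every $F_t$ is an affine isometry on every panel.
\end{enumerate}
\end{defn}

\subsection{Statement of results}

\begin{theorem}\label{thm-main}
For every $n\ge1$, every compact polyhedron of dimension at most $n$ in $\R^{n+1}$ admits a continuous flattening with fixed creases.
\end{theorem}

This answers Questions \ref{qn-flat} and \ref{qn-rigid} when infinitely many creases are allowed. Note that the lengths of paths running inside $S$ are preserved as well.

We do not prove that finitely many moving creases suffice. Our model of folding is also broader than the stacked model of \cite{abel21}: there the creases accumulate along finitely many lines, whereas here their closure is controlled by its Hausdorff dimension. The bound $n-1$ cannot be lowered (Remark \ref{rmk-sharp}).

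Theorem \ref{thm-main} follows from an $h$-principle, Theorem \ref{thm-approx}. The latter also shows that rigid panels can follow other prescribed motions.

\begin{theorem}\label{thm-isotopy}
Let $P\subset\R^{n+1}$ be a connected finite union of $n$-simplices of a simplicial complex. Let $f_t$, $t\in[0,1]$, be embeddings that are affine and $1$-Lipschitz on each simplex and Lipschitz in $t$, with $f_0=\iota$. Then $f$ is a uniform limit of continuous families of path isometric embeddings that start at $\iota$ and have fixed creases.
\end{theorem}

The overall method is convex integration. We use Nash's decomposition of a metric into squares \cite{nash}, Whitehead's secant approximation \cite{whitehead}, and a logarithmic cutoff of the kind used in \cite{baer-hanke}. Zigzag constructions of maps with orthogonal gradient are classical; see \cite{gromov,dmp}. Lemma \ref{lem-stable} is a version, adapted to strata, of Petrunin's semicontinuity of pull-back metrics \cite[Section 2]{petrunin}.

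\subsection{Outline of the paper}
Section \ref{sec-prel} introduces admissible families. These are families of embeddings $G_t$ for which $\Lambda_tG_t$ is short, and isometric on finitely many panels. Section \ref{sec-stretch} shows, by induction on strata, that an admissible family can be perturbed so as to preserve lengths approximately. Section \ref{sec-panels} shows that it can be perturbed so that its panels cover all but a very thin set. In Section \ref{sec-approx} we alternate the two perturbations, pass to the limit, and deduce Theorems \ref{thm-main} and \ref{thm-isotopy}.

\section{Admissible families}\label{sec-prel}

Until Section \ref{sec-app}, $P\subset\R^{n+1}$ is a connected finite simplicial complex that is the union of its $n$-simplices. We write $g$ for the Euclidean metric on simplices, and $d$ for the intrinsic distance of $P$. Lipschitz conditions on $P$ refer to $d$, which is bi-Lipschitz equivalent to the ambient distance. Triangulations are finite linear subdivisions of $P$.

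\subsection{Short families with panels}
Put $\langle u,u'\rangle_t=\langle\Lambda_tu,\Lambda_tu'\rangle$ and $|u|_t=|\Lambda_tu|$. Given a family $G_t:P\to\R^{n+1}$, we always write $F_t=\Lambda_tG_t$, and likewise $F'_t=\Lambda_tG'_t$, and so on. The \emph{defect} of $G$ on a simplex is the quadratic form
$$D_t(v)=|v|^2-|dG_t(v)|_t^2 .$$
Closeness of families means uniform closeness on $P\times[0,1]$.

The defect has to vanish at $t=0$. The following notion keeps track of the rate. Let $\nn$ be a unit normal to an $n$-simplex $\tau$ of $P$. A family of maps $u_t:\tau\to\R^{n+1}$ is \emph{tame} if
$$u_t=\sqrt t\,a_t\,\nn+t\,w_t,$$
where $a_t:\tau\to\R$ and $w_t:\tau\to\R^{n+1}$ are bounded in $C^2$. This applies in particular to families of constant vectors. Since $\nn\perp\tau$ and $\Lambda_t=I+O(t)$, if $G_t-\iota$ and $u_t$ are tame then
\begin{equation}\label{eq-tame}
\langle dG_t(v),u_t\rangle_t=O(t)|v|,\qquad |u_t|_t^2=O(t).
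\end{equation}
For the same reason, if $G_t-\iota=\sqrt t\,a_t\nn+tw_t$, then $D_t/t$ is a polynomial in $\sqrt t$, $da_t$ and $dw_t$. In particular $D_t\le Ctg$.

\begin{defn}\label{def-adm}
Let $Z$ be a finite, possibly empty, union of disjoint closed $n$-dimensional rectangular boxes, each in the interior of an $n$-simplex of $P$. The pair $(G,Z)$ is \emph{admissible} if there is a triangulation, with $Z$ a subcomplex, for which the following hold.
\begin{enumerate}
\item[(A1)] Each $G_t$ is a bi-Lipschitz embedding. It is smooth on every closed simplex, and it depends continuously on $t$ together with all its derivatives.
\item[(A2)] $G_t-\iota$ is tame on every $n$-simplex.
\item[(A3)] Each $F_t$ is an affine isometry on every box of $Z$. On every compact subset of $P\setminus Z$ we have $D_t\ge ctg$ for some $c>0$.
\item[(A4)] On every closed simplex, $dF_1$ is everywhere injective.
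\end{enumerate}
The pair is \emph{weakly admissible} if (A4) is only required at points of $Z$. We omit $Z$ when it is understood.
\end{defn}

For a weakly admissible family, $G_0=\iota$ and every $F_t$ is $1$-Lipschitz. The bi-Lipschitz constants in (A1) are uniform in $t$, by compactness.

\subsection{Three elementary lemmas}

\begin{lemma}[Nash]\label{lem-nash}
Let $\mathcal K$ be a compact set of positive definite quadratic forms on $\R^k$. There are nonzero linear forms $\ell_1,\dots,\ell_m$ and smooth functions $d_i\ge0$ near $\mathcal K$ such that $q=\sum_i d_i(q)\ell_i^2$ for all $q$ near $\mathcal K$.
\end{lemma}

\begin{proof}
Each positive definite form has positive coordinates in some basis consisting of squares, because $GL_k(\R)$ acts transitively on such forms. Nearby forms have positive coordinates in the same basis. Now use a partition of unity.
\end{proof}

\begin{lemma}\label{lem-local}
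Let $G$ satisfy {\rm(A1)}, let $B$ be a convex $n$-polytope in an $n$-simplex of $P$, and let $C\subset\Int B$ be compact. There is $\delta>0$ with the following property. If $G'$ is $\delta$-close to $G$, equals $G$ off $C$, and each $G'_t|B$ is bi-Lipschitz, then each $G'_t$ is bi-Lipschitz.
\end{lemma}

\begin{proof}
Take $2\delta$ less than the distance between $G_t(C)$ and $G_t(P\setminus\Int B)$, for all $t$. Two points of $P$ either both lie in $B$, or both lie off $C$, or have images under $G'_t$ at least $\delta$ apart.
\end{proof}

\begin{lemma}\label{lem-pl}
Let $(G,Z)$ be weakly admissible and let $C\subset P\setminus Z$ be compact. There is an admissible $(G',Z)$, with $G'$ arbitrarily close to $G$ and equal to $G$ on $Z$, such that each $G'_t$ is affine on every simplex of the new triangulation that meets $C$.
\end{lemma}

\begin{proof}
The set where (A4) fails is compact and misses $Z$. Enlarge $C$ to contain a neighborhood of it. Choose a smooth cutoff $\chi$, equal to $1$ near $C$ and with compact support in $P\setminus Z$.

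Take subdivisions with mesh tending to zero and with finitely many shapes of simplices, for instance edgewise subdivisions. Let $G^{\rm sec}_t$ agree with $G_t$ at the vertices and be affine on simplices. By Taylor's formula, $G+\chi(G^{\rm sec}-G)$ tends to $G$ in $C^1$ on the simplices, uniformly in $t$. The same holds for the coefficients $a_t,w_t$ in (A2). Hence $D_t/t$ converges uniformly, and (A1)--(A3) hold once the mesh is fine. Condition (A4) then holds off $C$, and $\chi=1$ on all simplices meeting $C$.

Finally add $t\chi w$, where $w$ is affine on simplices and has small generic values at the vertices. This preserves the above properties. It makes $F_1$ injective on every simplex meeting $C$, since these simplices have dimension at most $n$.
\end{proof}

\section{Stretching along strata}\label{sec-stretch}

Throughout this section we fix $\alpha\in(0,1)$, $\ep>0$, and a triangulation as in Definition \ref{def-adm}. Its $k$-skeleton is denoted by $P^k$.

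\medskip
\noindent{\bf Scheme:} We want to perturb $G$ so that no path is shortened by much.
\begin{enumerate}
\item Section \ref{sec-sk} defines a condition $(S_k)$, which says that $P^k$ offers no significant shortcuts, and shows that it is stable under uniformly small perturbations.
\item Section \ref{sec-fold} folds the $k$-simplices while carrying the higher strata along.
\item Section \ref{sec-ind} uses this to pass from $(S_{k-1})$ to $(S_k)$.
\end{enumerate}

\subsection{Absence of shortcuts}\label{sec-sk}

\begin{defn}
A continuous family $G$ satisfies $(S_k)$ if
\begin{equation}\label{eq-sk}
L>\alpha\,d(\gamma(0),\gamma(L))-\ep
\end{equation}
for every $t$ and every path $\gamma:[0,L]\to P$ such that
\begin{enumerate}
\item[(i)] $F_t\gamma$ is $1$-Lipschitz,
\item[(ii)] $\gamma$ is locally $\alpha^{-1}$-Lipschitz on $\gamma^{-1}(P\setminus P^k)$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem-stable}
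Suppose that $G$ satisfies $(S_k)$ and that every $F_t$ has finite fibers. There is $\delta>0$ such that \eqref{eq-sk} holds whenever, for some $t$,
\begin{enumerate}
\item[(i$'$)] $F_t\gamma$ is $\delta$-close to a $1$-Lipschitz path,
\item[(ii$'$)] $\gamma$ is locally $\alpha^{-1}$-Lipschitz where $d(\gamma,P^k)>\delta$.
\end{enumerate}
In particular, every continuous family $\delta$-close to $G$ satisfies $(S_k)$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $\gamma_i:[0,L_i]\to P$, with parameters $t_i$ and $\delta_i\to0$. As $L_i\le\diam P$, we may assume $L_i\to L$ and $t_i\to t$. Extend the paths by constants to a common interval.

The $\gamma_i$ are equicontinuous. If not, along a subsequence there are intervals $J_i$ with lengths tending to zero and $\diam\gamma_i(J_i)\ge r>0$. A Hausdorff limit of the sets $\gamma_i(J_i)$ is a continuum of diameter at least $r$. By (i$'$), $F_t$ is constant on it, which is impossible.

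So a subsequence converges uniformly. Its limit satisfies (i) and (ii) and violates \eqref{eq-sk}, a contradiction.
\end{proof}

We say that $F_t$ \emph{$\alpha$-stretches $P^k$ at} $x\in P^k$ if, for each $\alpha'<\alpha$, we have $|F_t(y)-F_t(x)|\ge\alpha'd(x,y)$ for all $y\in P^k$ near $x$.

\begin{lemma}\label{lem-dini}
Let $U\subset P$ be open, and suppose that $F_t$ $\alpha$-stretches $P^k$ at every point of $U\cap P^k$. Then a path satisfying {\rm(i)} and {\rm(ii)} is locally $\alpha^{-1}$-Lipschitz on $\gamma^{-1}(U)$.
\end{lemma}

\begin{proof}
It suffices to show that $\limsup_{s'\downarrow s}d(\gamma(s),\gamma(s'))/(s'-s)\le\alpha^{-1}$ at every $s\in\gamma^{-1}(U)$. By (ii) we may assume $\gamma(s)\in P^k$. Let $s''$ be the last time in $[s,s']$ at which $\gamma$ is in $P^k$. By (i) and the hypothesis, $d(\gamma(s),\gamma(s''))\le(\alpha^{-1}+o(1))(s''-s)$. By (ii), $d(\gamma(s''),\gamma(s'))\le\alpha^{-1}(s'-s'')$. Add the two inequalities.
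\end{proof}

\subsection{Folding a stratum}\label{sec-fold}

Let $\sigma\not\subset Z$ be a $k$-simplex. Its interior misses $Z$. Near a compact subset of $\Int\sigma$, the polyhedron $P$ is the orthogonal product of $\sigma$ with a cone. We write points there as $(x,z)$, with $z$ in the cone. The first step is to make the derivative in the cone directions small.

\begin{lemma}\label{lem-compress}
Let $G$ be admissible, let $K\subset\Int\sigma\times(0,1]$ be compact, and let $0<\kappa<1$. There are homeomorphisms $\psi_t$ of $P$, arbitrarily close to the identity, such that
\begin{enumerate}
\item $\psi_t$ is the identity on $\sigma$ and outside an arbitrarily small neighborhood of $K$ in $P\times[0,1]$,
\item $\psi_t(x,z)=(x,\kappa z)$ near $K$,
\item $G_t\psi_t$ is admissible for the same triangulation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi(x,t)$ be a smooth cutoff, equal to $1$ near $K$ and supported in a small neighborhood of $K$. Since $\int_0dr/r$ diverges, for each $r_0>0$ there is a smooth nonincreasing function $\omega$, equal to $\log(1/\kappa)$ near $0$ and to $0$ on $[r_0,\infty)$, with $|r\omega'(r)|\le r_0$. Put
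$$\psi_t(x,z)=\bigl(x,\,e^{-\chi(x,t)\omega(|z|)}z\bigr).$$
For small $r_0$ this is a diffeomorphism of each simplex, and $\|d\psi_t\|\le1+Cr_0$ with $C$ independent of $r_0$. Near $\supp\chi$, the norm $\|dF_t\|$ is bounded by a constant less than $1$. So (A3) persists for small $r_0$. The other conditions are clear.
\end{proof}

\begin{prop}\label{prop-fold}
Let $G$ be admissible, $1\le k\le n$ and $\delta>0$. There is a continuous family $G^\sharp$, arbitrarily close to $G$, such that
\begin{enumerate}
\item every $F^\sharp_t$ has finite fibers,
\item every $F^\sharp_t$ $\alpha$-stretches $P^k$ at all $x\in P^k$ with $d(x,P^{k-1})>\delta$,
\item $G^\sharp$ is a uniform limit of families that equal $G$ on $Z$ and are weakly admissible for the same triangulation. If $k<n$, these families are admissible.
\end{enumerate}
\end{prop}

\begin{proof}
Simplices in $Z$ need no change. The other $k$-simplices will be treated in disjoint neighborhoods, with disjoint images, of compact subsets of their interiors. So fix one of them, $\sigma$. Let $h=g-D_t$ be the form induced by $F_t$ on $\sigma$. It is positive definite for all $t$, by (A1) and (A4).

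\medskip
\noindent{\bf A chain of metrics:}
Fix $\alpha<\alpha_1<1$, and $t_0>0$ such that $h\ge\alpha_1^2g$ for $t\le t_0$. Let $\beta$ be a smooth cutoff with compact support in $\Int\sigma\times(0,1]$, equal to $1$ where $d(x,\partial\sigma)\ge\delta$ and $t\ge t_0$. By Lemma \ref{lem-nash}, $D_t=\sum_{i=1}^md_i(D_t)\ell_i^2$ near $\supp\beta$. Put
$$h_j=h+\alpha_1^2\beta\sum_{i\le j}d_i(D_t)\ell_i^2,\qquad0\le j\le m .$$
Let $K\subset\Int\sigma\times(0,1]$ be a compact neighborhood of $\supp\beta$. Since $h_m=h+\alpha_1^2\beta D_t$, there is $\vartheta<1$ with
\begin{equation}\label{eq-hm}
h_m\le\vartheta^2g\ \text{ on }K,\qquad h_m\ge\alpha_1^2g\ \text{ where }d(x,\partial\sigma)\ge\delta .
\end{equation}

Let $V_j$ be the vector field that is $h_{j-1}$-orthogonal to $\ker\ell_j$ and has $\ell_j(V_j)=1$. Let $b_j=|V_j|_{h_j}/|V_j|_{h_{j-1}}\ge1$. Splitting $v$ along $\ker\ell_j$ and $V_j$ gives
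\begin{equation}\label{eq-fold}
|v+q\,\ell_j(v)V_j|_{h_{j-1}}\le|v|_{h_j}\qquad\text{whenever }|1+q|\le b_j,
\end{equation}
with equality if $|1+q|=b_j$. For $b\ge1$, let $p(b,s)$ be $1$-periodic in $s$, with
$$p(b,s)=\min\{(b-1)s,\ (b+1)(1-s)\},\qquad0\le s\le1 .$$
Then $p(1,s)=0$ and $1+\partial_sp=\pm b$.

\medskip
\noindent{\bf Tubular coordinates:}
Let $r=n+1-k$. Choose smooth vector fields $\nu_1,\dots,\nu_r$ on $\sigma\times[0,1]$ that complete the image of $d(G_t|\sigma)$ to a basis of $\R^{n+1}$. If $k<n$, choose $\nu_r$ to be the vertical unit vector at $t=1$. This is possible by (A4) and the contractibility of $\sigma$. For $y\in\R^r$ small, uniformly in $t$,
$$T_t(x,y)=G_t(x)+\sum_iy_i\nu_i(x,t)$$
defines coordinates near $G_t(\Int\sigma)$.

We shall choose a small $\eta>0$ and then a large $N$. Constants in $O(\cdot)$ are independent of both, and $o(1)$ tends to zero as $N\to\infty$ with $\eta$ fixed. All estimates are uniform in $t$.

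Apply Lemma \ref{lem-compress} with $\kappa=\eta^{m+1}$; if $k=n$, take $\psi_t$ to be the identity. Let $\xi$ be a unit vector tangent to a simplex containing $\sigma$, and let $v$ be its component along $\sigma$. At points of $K$, and hence by continuity near $K$,
\begin{equation}\label{eq-start}
d(T_t^{-1}G_t\psi_t)(\xi)=(v,0)+O(\eta^{m+1}).
\end{equation}

\medskip
\noindent{\bf The folds:}
Let $\zeta:\R^r\to[0,1]$ be a smooth cutoff, supported in the unit ball and equal to $1$ near $0$. Define
\begin{gather*}
\varphi_j(x,y)=N^{-1}\zeta(\sqrt N\,y)\;p\bigl(b_j(x,t),\,N(\ell_j(x)-\eta^{-j}y_1)\bigr),\\
A_j(x,y)=\bigl(x+\varphi_jV_j,\ y+\eta^j\varphi_je_1\bigr).
\end{gather*}
These maps move points by $O(1/N)$. They are the identity unless $(x,t)\in\supp\beta$ and $|y|\le N^{-1/2}$.

The map $A_j$ preserves $s=\ell_j(x)-\eta^{-j}y_1$ as well as $y_2,\dots,y_r$. With these held fixed, the $x$-derivative of $\varphi_jV_j$ is $o(1)$. Hence, for large $N$, $A_j$ is a homeomorphism, and its bi-Lipschitz constant is bounded independently of $N$. Extend $T_tA_1\cdots A_mT_t^{-1}$ by the identity to $\R^{n+1}$, and put
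$$G^\sharp_t=T_tA_1\cdots A_mT_t^{-1}G_t\psi_t .$$
Since the $G_t\psi_t$ are embeddings, for large $N$ the points affected by the folds lie in the region where \eqref{eq-start} holds.

\medskip
\noindent{\bf The estimates:}
The function $p$ has locally finitely many smooth branches. The following computations hold for each branch, wherever it is in use. We have
$$d\varphi_j(v,w)=q\,(\ell_j(v)-\eta^{-j}w_1)+o(1),\qquad q=\zeta\,\partial_sp,\qquad|1+q|\le b_j ,$$
for bounded $(v,w)$. Suppose that $w=O(\eta^{j+1})+o(1)$. Then $(v',w')=dA_j(v,w)$ satisfies
$$v'=v+q\,\ell_j(v)V_j+O(\eta)+o(1),\qquad w'=O(\eta^j)+o(1).$$
Start from \eqref{eq-start}, and apply this together with \eqref{eq-fold} for $j=m,m-1,\dots,1$. The resulting vector $(v'',w'')$ has $|dT_t(v'',w'')|_t=|v''|_h+O(\eta)+o(1)$. Therefore
\begin{equation}\label{eq-end}
|dF^\sharp_t(\xi)|\le|v|_{h_m}+O(\eta)+o(1).
\end{equation}
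At a point of $\sigma$ the coordinate $y$ stays $O(1/N)$, so that $\zeta=1$ and $|1+q|=b_j$ at every step. There \eqref{eq-end} is an equality, up to the error terms.

By \eqref{eq-hm}, we may now fix $\eta$ so that for all large $N$:
\begin{enumerate}
\item[(a)] $\|dF^\sharp_t\|\le(1+\vartheta)/2$ at all affected points;
\item[(b)] $dF^\sharp_t$ is injective on the tangent spaces of $\sigma$, and there $|dF^\sharp_t(v)|\ge\alpha|v|$ when $d(x,\partial\sigma)\ge\delta$.
\end{enumerate}

We claim that $dF^\sharp_t$ is injective on all simplices. For $t<1$ this is clear, and for $k=n$ it follows from (b). Let $k<n$ and $t=1$. Then $r\ge2$, so $\partial\varphi_j/\partial y_r=o(1)$. Hence the inverse of $d(A_1\cdots A_m)$ sends $\partial/\partial y_r$ to $\partial/\partial y_r+o(1)$. Now $dT_1(\partial/\partial y_r)$ is vertical, and the vertical makes a definite angle with the images of $d(G_1\psi_1)$. The claim follows for large $N$.

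Near any point, $F^\sharp_t$ is pieced together from finitely many smooth maps on finitely many simplices. By the claim, each point is isolated in its fiber, which gives (1). In the same way, (b) gives (2).

For (3), replace $p$ by its convolution in $s$ with a narrow smooth kernel. The result is smooth in $(b,s)$, since the breakpoint of $p$ depends smoothly on $b$. It vanishes for $b=1$, and it obeys the same bounds on $p$, $\partial_bp$ and $|1+\partial_sp|$. So the $A_j$ become diffeomorphisms, (a) still holds, and so does the claim when $k<n$. All changes take place in a compact subset of $(P\setminus Z)\times(0,1]$. This proves (3).
\end{proof}

\subsection{Induction on strata}\label{sec-ind}

\begin{theorem}\label{thm-stretch}
Let $(G,Z)$ be admissible. There are an admissible $(G',Z)$, with $G'$ arbitrarily close to $G$ and equal to $G$ on $Z$, and $\delta>0$, such that the following holds. If $\gamma:[0,L]\to P$ is a path and some $F'_t\gamma$ is $\delta$-close to a $1$-Lipschitz path, then $L>\alpha\,d(\gamma(0),\gamma(L))-\ep$.
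\end{theorem}

\begin{proof}
Lemma \ref{lem-dini}, with $k=0$ and $U=P$, shows that $G$ satisfies $(S_0)$. Suppose that we have reached an admissible family $G$ satisfying $(S_{k-1})$. Its maps $F_t$ are immersions on simplices, so they have finite fibers. Let $\delta$ be given by Lemma \ref{lem-stable}, and take $G^\sharp$ from Proposition \ref{prop-fold}, $\delta$-close to $G$.

Let $\gamma$ satisfy (i) and (ii) for $G^\sharp$ and $k$. Then it satisfies (i$'$) for $G$. By Lemma \ref{lem-dini} with $U=\{d(\cdot,P^{k-1})>\delta\}$, it satisfies (ii$'$) for $k-1$. So \eqref{eq-sk} holds. Thus $G^\sharp$ satisfies $(S_k)$, and Lemma \ref{lem-stable} applies to it.

If $k<n$, Proposition \ref{prop-fold}(3) now gives an admissible family satisfying $(S_k)$, and we continue. If $k=n$, condition (ii$'$) is empty, so $G^\sharp$ has the required property of paths for some $\delta$. Any family $\delta/2$-close to $G^\sharp$ has it for $\delta/2$. Proposition \ref{prop-fold}(3) and Lemma \ref{lem-pl} provide an admissible one.
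\end{proof}

\section{Rigid panels}\label{sec-panels}

Fix $s>n-1$. Recall that the Hausdorff content $\HH^s_\infty(X)$ is the infimum of $\sum_i(\diam U_i)^s$ over all countable covers of $X$. A slab of fixed breadth and thickness $r$ in $\R^n$ has content $O(r^{s-n+1})$. Hence thin neighborhoods in $P$ of a fixed $(n-1)$-dimensional polyhedron have arbitrarily small content. We say that a construction covers a set \emph{up to a small remainder} if the content of the uncovered part can be made less than any prescribed number.

\begin{theorem}\label{thm-panels}
Let $(G,Z)$ be admissible and $\ep>0$. There is an admissible $(G',Z')$, with $G'$ arbitrarily close to $G$ and equal to $G$ on $Z$, such that $Z'$ is obtained by adding boxes to $Z$ and $\HH^s_\infty(P\setminus\Int Z')<\ep$.
\end{theorem}

We first make the induced metric diagonal in a frame independent of $t$. We then remove the defect by zigzags, one coordinate at a time.

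We shall need normal vectors. Suppose that $G_t-\iota$ is tame, that $G_t$ maps a piece of an $n$-simplex into a hyperplane, and that $F_t$ is an immersion there for all $t$. For $t<1$, let $\nu_t$ be the unit normal to this hyperplane for $\langle\,,\rangle_t$, continuous in $t$, with $\nu_0=\nn$. Then $\Lambda_t\nu_t$ is the Euclidean unit normal to the image of $F_t$. It follows that
\begin{equation}\label{eq-normal}
\nu_t=\nn+O(\sqrt t)\ \text{ as }t\to0,\qquad(1-t)\nu_t\to\pm e_{n+1}\ \text{ as }t\to1 .
\end{equation}

\subsection{Diagonalizing the defect}

A \emph{speed} is a continuous function $\lambda:[0,1]\to(0,1]$ such that
\begin{enumerate}
\item $ct\le1-\lambda(t)\le Ct$ for some $c,C>0$,
\item $\lambda(t)>\lambda(1)$ for $t<1$, and $\lambda(t)=\lambda(1)+(1-t)^2$ for $t$ near $1$.
\end{enumerate}
We call $G$ \emph{diagonal} on a cube $Q$ if every $G_t|Q$ is affine and $F_t$ induces the metric $\sum_j\lambda_j(t)^2dx_j^2$. Here the $x_j$ are orthonormal coordinates along the edges of $Q$, and the $\lambda_j$ are speeds.

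\begin{lemma}\label{lem-diag}
Let $G$ be admissible and affine on an $n$-simplex $\tau$ disjoint from $Z$. After an arbitrarily small change supported in $\Int\tau$, the family is admissible, and is diagonal on finitely many disjoint cubes in $\Int\tau$ that cover $\tau$ up to a small remainder.
\end{lemma}

\begin{proof}
Let $h_t$ be the metric induced by $F_t$ on $\tau$. Choose orthonormal coordinates with $h_1=\sum_j s_j^2dx_j^2$, so that $0<s_j<1$. Put $k_t=\sum_j(s_j+(1-t)^2)^2dx_j^2$. The matrices $R_t=h_t^{-1/2}k_t^{1/2}$ tend to $I$ as $t\to1$. Precompose $G_t$ with
$$x\mapsto x+\omega(t)\zeta(x)(R_t-I)x .$$
Here $\zeta$ is a cutoff in $\Int\tau$, equal to $1$ on a simplex $\tau'$ that covers $\tau$ up to a small remainder. The cutoff $\omega$ equals $1$ on $[t_1,1]$ and $0$ on $[0,2t_1-1]$. For $t_1$ near $1$ this is a $C^1$-small diffeomorphism, so admissibility is preserved. On $\tau'$ the new family is affine. Its metric, again denoted by $h_t$, equals $k_t$ for $t\ge t_1$.

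For small $c>0$, the forms $((1-ct)^2g-h_t)/t$, $t\in(0,1]$, lie in a compact set of positive definite forms. Let $\beta(t)$ be a cutoff equal to $1$ on $[0,t_1]$ and to $0$ near $1$. By Lemma \ref{lem-nash},
$$\beta(t)\bigl((1-ct)^2g-h_t\bigr)=\sum_{i=1}^ma_i(t)^2\ell_i^2,$$
where the $a_i$ are continuous, are $O(\sqrt t)$, and vanish near $1$. The metric
$$h^*_t=h_t+\sum_ia_i^2\ell_i^2=(1-\beta)h_t+\beta(1-ct)^2g$$
has the form $\sum_j\lambda_j^2dx_j^2$, where the $\lambda_j$ are speeds.

We add the squares one at a time. Let $B$ be a convex polytope on which the family is affine with metric $h_t+\sum_{l<i}a_l^2\ell_l^2$. Let $\zeta$ be a cutoff in $\Int B$, equal to $1$ on a polytope that covers $B$ up to a small remainder. Add to $G_t$ the tame map
$$\zeta(x)\,\operatorname{dist}(\ell_i(x),\rho\mathbb Z)\,a_i(t)\nu_t .$$
The image of $B$ becomes a graph over the old image, so Lemma \ref{lem-local} applies for small $\rho$. The metric increases by $a_i^2(\pm\zeta\ell_i+O(\rho))^2$. It is thus at most $h^*_t+O(\rho t)g$, and (A3) holds for small $\rho$. Nothing changes near $t=1$. Where $\zeta=1$, we obtain finitely many convex polytopes, independent of $t$, on which the family is affine and the metric has increased by exactly $a_i^2\ell_i^2$.

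After $m$ steps we have finitely many polytopes with metric $h^*_t$. Fill them, up to a small remainder, by slightly shrunken cubes of a fine coordinate grid.
\end{proof}

\subsection{A two-bar linkage}

The zigzags will have bars of fixed lengths. They are straight at $t=0$ and folded flat at $t=1$.

\begin{lemma}\label{lem-bars}
Let $u_1(t),\dots,u_n(t)$ be a continuous frame, orthonormal for $\langle\,,\rangle_t$, such that each $u_i(t)-\partial/\partial x_i$ is tame. Put $u=u_j$ for some $j$. Let $\lambda$ be a speed, let $0<\theta\le1/2$, and put $\mu=1-\theta+\theta\lambda$ and $r=\lambda/\mu$. There are $p\in(0,1)$, independent of $t$, and a continuous tame family of vectors $b_t$, such that
\begin{enumerate}
\item $u^+=ru+(1-p)b$ and $u^-=ru-pb$ are unit vectors orthogonal to all $u_i$ with $i\ne j$, for $\langle\,,\rangle_t$,
\item $u_1,\dots,u_n,b$ is a basis of $\R^{n+1}$ for $0<t\le1$.
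\end{enumerate}
The bounds expressing the tameness of $b$ are independent of $\theta$.
\end{lemma}

\begin{proof}
Let $m=r(1)$ and $p=(1+m)/2$. Note that $m$ lies in a compact subset of $(0,1)$ independent of $\theta$. Let $\nu_t$ be the normal to the frame. For $t<1$, put
$$B=\frac{4(1-r^2)}{1-m^2},\qquad b=\frac{mB}{2r}\,u+\left(\frac{B(r^2-m^2)}{(1-m^2)r^2}\right)^{1/2}\nu_t .$$
Then $|b|_t^2=B$, and $|u^\pm|_t^2=r^2+p(1-p)B=1$. Moreover
$$r(t)-m=\frac{(1-\theta)(\lambda(t)-\lambda(1))}{\mu(t)\mu(1)} .$$
So the coefficient of $\nu_t$ is positive for $0<t<1$, and near $t=1$ it is $1-t$ times a positive continuous function. By \eqref{eq-normal}, $b$ extends continuously to $t=1$, where it is a multiple of $u$ plus a nonzero vertical vector. The frame spans a non-vertical hyperplane at $t=1$, so (2) holds. Finally $B=O(t)$, so \eqref{eq-normal} gives tameness.
\end{proof}

\subsection{Panels in a cube}

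\begin{prop}\label{prop-cube}
Let $(G,Z)$ be weakly admissible, and diagonal on a cube $Q$ that is disjoint from $Z$ and lies in the interior of an $n$-simplex of $P$. There is a finite union $Z_Q\subset\Int Q$ of disjoint boxes, covering $Q$ up to a small remainder, and an arbitrarily small change $G'$ of $G$, supported in $\Int Q$, such that $(G',Z\cup Z_Q)$ is weakly admissible.
\end{prop}

\begin{proof}
Write $Q=I^n$. Choose a closed interval $J\subset\Int I$ such that $J^n$ covers $Q$ up to a small remainder. We shall choose parameters in the order
$$\rho_1,\ \theta_1,\ \rho_2,\ \theta_2,\ \dots,\ \rho_n,\ \theta_n .$$
On the $x_j$-axis, divide $J$ into periods of length $\rho_j$. Divide each period into a positive \emph{bar} of length $p_j\rho_j$ and a negative bar of length $(1-p_j)\rho_j$. Here $p_j$ is the number from Lemma \ref{lem-bars}, which depends only on $\lambda_j$ and $\theta_j$. Divide each bar into a closed \emph{middle} and two \emph{ends}, each end occupying the fraction $\theta_j/2$ of the bar.

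Let $Z_Q$ be the union of all products of $n$ middles. The number of ends on the $x_j$-axis is determined before $\theta_j$ is chosen. So, for small $\theta_j$, the set $Z_Q$ covers $Q$ up to a small remainder. These subdivisions cut $Q$ into a grid of cells. For a cell, let $E$ be the set of indices $i$ for which its $i$-th side is not a middle. Write $v_E$ for the corresponding part of a vector $v$.

\medskip
\noindent{\bf The zigzags:}
We construct families $G=G^0,G^1,\dots,G^n$ satisfying (A1) and (A2), such that on $Q$ the defect of $G^j$ satisfies
\begin{equation}\label{eq-slack}
D_t(v)\ge c_j\,t\sum_{i>j\text{ or }i\in E}v_i^2,\qquad c_j>0 .
\end{equation}
For each choice of middles on the first $j$ axes we also construct a \emph{box of level $j$}. Its $i$-th side, for $i\le j$, is a neighborhood of the chosen middle within its bar. Its other sides are neighborhoods of $J$. On this box, up to a translation,
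\begin{equation}\label{eq-form}
G^j_t(x)=\sum_if_{i,t}(x_i)\,u_i(t),
\end{equation}
where the frame is as in Lemma \ref{lem-bars}. Here $f_{i,t}'=1$ if $i\le j$ and $x_i$ is in the middle, and $f_{i,t}'=\lambda_i(t)$ otherwise. The box of level $0$ is $Q$.

Consider a box of level $j-1$. Let $\zeta=\prod_{i\ne j}\zeta_i(x_i)$, where $\zeta_i$ is a smooth cutoff supported in the interior of the $i$-th side. We take $\zeta_i=1$ near the middle if $i<j$, and $\zeta_i=1$ near $J$ if $i>j$.

Apply Lemma \ref{lem-bars} to $u_j$, $\lambda_j$ and $\theta_j$. Let $\varsigma(x_j,t)$ equal $1$ on the middles and $\lambda_j(t)$ on the ends. Define $\Gamma_t(x_j)$ to vanish off $J$, and by
$$\lambda_ju_j+\Gamma_t'=\varsigma\,u^\pm$$
on the positive and negative bars respectively. The mean of the right side over a period is $\mu(p_ju^++(1-p_j)u^-)=\lambda_ju_j$. So $\Gamma_t$ is continuous and vanishes at the endpoints of all periods. The values of $\Gamma_t'$, and hence those of $\Gamma_t/\rho_j$, are tame with bounds independent of $\rho_j$ and $\theta_j$. Put
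$$G^j_t=G^{j-1}_t+\zeta\,\Gamma_t(x_j),$$
and do the same on every box of level $j-1$. Where $\zeta=1$ and $x_j$ lies in a fixed bar, \eqref{eq-form} holds with $u^\pm$ in place of $u_j$. This gives the boxes of level $j$.

To check (A1), let $t>0$ and use the basis $u_1,\dots,u_n,b$. The coefficients of the $u_i$ with $i\ne j$ are unchanged. The coefficient of $u_j$ has $x_j$-derivative $(1-\zeta)\lambda_j+\zeta\varsigma r$, which is bounded below by a positive number. So $G^j_t$ is bi-Lipschitz on the box. At $t=0$ nothing changes. Lemma \ref{lem-local} applies once $\rho_j$ is small.

To check \eqref{eq-slack}, note that
$$\partial_jG^j_t=(1-\zeta)\lambda_ju_j+\zeta\varsigma u^\pm$$
is orthogonal to the other $u_i$. Its length is at most $1-ct(1-\zeta)$ on the middles, and at most $\lambda_j$ on the ends. The form $d\zeta$ involves only indices $i\neq j$ with $i>j$ or $i\in E$. Let $\bar v$ be the corresponding part of $v$. Since $1-\zeta$ is nonnegative with bounded second derivatives, $|d\zeta(v)|\le C\sqrt{1-\zeta}\,|\bar v|$. By \eqref{eq-tame}, the term $d\zeta(v)\Gamma_t$ changes $|dG^j_t(v)|_t^2$ by at most
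$$C\rho_jt\,\bigl((1-\zeta)v_j^2+|\bar v|^2\bigr),$$
where $C$ is independent of $\rho_j$ and $\theta_j$. Without this term, the defect is at least $ct((1-\zeta)v_j^2+|\bar v|^2)$, and at least $ct(v_j^2+|\bar v|^2)$ if $j\in E$. So \eqref{eq-slack} holds for small $\rho_j$, whatever $\theta_j$ is.

\medskip
\noindent{\bf Restoring strict shortness:}
By \eqref{eq-form}, $F^n_t$ is an affine isometry on each box of $Z_Q$, and its differential is injective near $Z_Q$. However, its defect may be degenerate off $Z_Q$.

Choose smooth functions $\phi_i\ge0$ on $\R$, with bounded second derivatives, vanishing exactly on the middles of the $x_i$-axis. Put $\phi=\sum_i\phi_i(x_i)$. Then $\phi$ vanishes exactly on $Z_Q$, and $|d\phi(v)|\le C\sqrt\phi\,|v_E|$. For small $\eta>0$ define
$$G'=G^n+\eta\,\phi\,(G-G^n).$$
This is a Lipschitz-small perturbation of $G^n$, and it satisfies (A1) and (A2). It agrees with $G^n$ to first order on $Z_Q$, and with $G$ near $\partial Q$. By convexity of $|\cdot|_t^2$, \eqref{eq-tame} and \eqref{eq-slack}, its defect on $Q$ is at least
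$$(1-\eta\phi)\,ct\,|v_E|^2+\eta\phi\,ct\,|v|^2-C\eta t\sqrt\phi\,|v|\,|v_E| ,$$
with $c,C$ independent of $\eta$. For small $\eta$ this is at least $\frac12\eta\phi\,ct\,|v|^2$. So (A3) holds for $Z\cup Z_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-panels}]
By Lemma \ref{lem-pl}, we may assume that $G$ is affine on finitely many $n$-simplices, disjoint from $Z$, that cover $P\setminus\Int Z$ up to a small remainder. Apply Lemma \ref{lem-diag} to each of these, and Proposition \ref{prop-cube} to each resulting cube. At every step there are finitely many pieces, so the remainders can be given total content less than $\ep$. A last application of Lemma \ref{lem-pl} restores (A4).
\end{proof}

\section{The approximation theorem and its consequences}\label{sec-approx}

\subsection{Passing to the limit}

\begin{theorem}\label{thm-approx}
Let $(G^0,\emptyset)$ be admissible. Arbitrarily close to $G^0$ there is a continuous family of embeddings $G_t$, with $G_0=\iota$, such that $F_t=\Lambda_tG_t$ is a family of path isometries with fixed creases.
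\end{theorem}

\begin{proof}
We construct admissible pairs $(G^j,Z_j)$ for $j\ge1$. To obtain the $j$-th pair from the previous one, first apply Theorem \ref{thm-panels} with $s=n-1+1/j$ and $\ep=2^{-j}$. Then apply Theorem \ref{thm-stretch} with $\alpha=1-2^{-j}$ and $\ep=2^{-j}$. Let $\delta_j\le2^{-j}$ be at most the constant of that theorem, and so small that
\begin{equation}\label{eq-sep}
|G^j_t(x)-G^j_t(y)|>2\delta_j\qquad\text{whenever }d(x,y)\ge2^{-j}.
\end{equation}
Each perturbation can be taken arbitrarily small. We may therefore arrange that all changes after stage $j$ have total size less than $\delta_j$, and that the total of all changes is as small as we wish. The $G^j$ converge uniformly to a continuous family $G$, with $G_0=\iota$. By \eqref{eq-sep}, every $G_t$ is injective, hence an embedding.

Every $F_t$ is a limit of $1$-Lipschitz maps, so it does not increase lengths. Conversely, let $\gamma$ be a path from $x$ to $y$ such that $F_t\gamma$ has finite length $L_0$, and let $L>L_0$. Reparametrize $\gamma$ on $[0,L]$ so that $F_t\gamma$ is $1$-Lipschitz. Then $F^j_t\gamma$ is $\delta_j$-close to a $1$-Lipschitz path, so
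$$L>(1-2^{-j})\,d(x,y)-2^{-j}\qquad\text{for all }j .$$
Hence $L_0\ge d(x,y)$. Applying this to the pieces of an arbitrary partition of $\gamma$ shows that $F_t$ does not decrease lengths.

Let $S=P\setminus\bigcup_j\Int Z_j$. This set is closed, and the components of its complement are the interiors of the boxes. Since $G=G^j$ on $Z_j$, every $F_t$ is an affine isometry on each of them. Given $s>n-1$, for all large $j$ we have $s\ge n-1+1/j$. As $S$ has content less than $2^{-j}$ in dimension $n-1+1/j$, it follows that $\HH^s_\infty(S)<2^{-j}$. So $S$ has Hausdorff dimension at most $n-1$.
\end{proof}

\subsection{Applications: flattening and bellows}\label{sec-app}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Triangulate a large $(n+1)$-simplex so that the given polyhedron is a subcomplex. A continuous flattening with fixed creases of the $n$-skeleton restricts to one of the subcomplex, since each panel constructed above lies in a single $n$-simplex. So we may assume that $P$ is as in Section \ref{sec-prel}.

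Choose orthonormal coordinates in which no $n$-simplex is vertical, and put $G^0_t=(1-t/2)\iota$. Conditions (A1), (A2) and (A4) are immediate, and $D_t\ge(1-(1-t/2)^2)g\ge\frac34tg$. Now apply Theorem \ref{thm-approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-isotopy}]
Choose coordinates in which no $n$-simplex of $f_1(P)$ is vertical. For small $\eta>0$, put
$$G^0_t=\begin{cases}(1-\eta t)\,\Lambda_t^{-1}f_{2t},&t\le1/2,\\(1-\eta t)\,\Lambda_{1/2}^{-1}f_1,&t\ge1/2.\end{cases}$$
These are embeddings, affine on simplices, with $G^0_t=\iota+O(t)$ and $D_t\ge\eta tg$. Condition (A4) holds by the choice of coordinates. Let $F_t$ be given by Theorem \ref{thm-approx}. Then $F_{t/2}$, $t\in[0,1]$, is the required approximation.
\end{proof}

\begin{cor}\label{cor-bellows}
Let $P$ be a closed connected polyhedral hypersurface in $\R^{n+1}$. There is a continuous family of path isometric embeddings $F_t$, $t\in[0,1)$, that starts at $\iota$, has fixed creases, and encloses a volume tending to zero as $t\to1$.
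\end{cor}

\begin{proof}
Take the flattening of Theorem \ref{thm-main}. The region enclosed by $F_t(P)$ lies in the convex hull of $\Lambda_tG_t(P)$, whose volume is $O(1-t)$.
\end{proof}

\begin{rmk}\label{rmk-sharp}
Let $P$ be as in Corollary \ref{cor-bellows}, with $n\ge2$. Suppose that a continuous flattening were locally rigid off a closed set of $(n-1)$-dimensional Hausdorff measure zero. Such a set does not disconnect an open $n$-simplex, so every $F_t$ would be an affine isometry on every face. By the bellows theorem \cite{sabitov,csw,gaifullin}, the enclosed volume would be constant, a contradiction. Hence the dimension of the crease set in Theorem \ref{thm-main} is optimal.
\end{rmk}

\end{document}
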